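# A short proof of local isometric embedding when the zero set of the curvature forms cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of T.-Y. Lin's theorem on local isometric embedding in $\mathbb R^3$ when the Gaussian curvature vanishes on two tangent curves. The proof consists of one $L^2$ estimate and one fixed point argument. It needs no Nash–Moser iteration, no function spaces on cusps and no gluing. It loses four derivatives, whatever the order of vanishing.

## 1. Introduction

Let $g$ be a Riemannian metric near $0\in\mathbb R^2$, with curvature $K$. When $K(0)=0$, local isometric embeddings in $\mathbb R^3$ are known in the following cases:

- $K\ge0$, or $dK(0)\ne0$ (C.-S. Lin [1]);
- certain metrics with $K\le0$ (Han–Hong–Lin [2]);
- finite-order vanishing on one curve (Han, Khuri; see [3]);
- finite-order vanishing on two transversal curves (Han–Khuri [4]).

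A recent preprint [5] constructs a smooth metric with no smooth local embedding.

For tangent curves, the best result I know is the following, and I know of no proof other than the original one. The curves are $\hat y=h_1(\hat x)\ge0$ and $\hat y=h_2(\hat x)\le0$, with $h_i(0)=h_i'(0)=0$. As in [6], $K$ *vanishes to order $N$* if its first nonzero Taylor term at $0$ has degree $N+1$.

**Theorem A** (T.-Y. Lin [6]). *Let $g\in C^{m_0}$, let $K$ vanish to order $N$, and let $K^{-1}(0)$ consist of two such curves of class $C^{m_0}$. Assume that $|h_i(\hat x)/\hat x|$ is nondecreasing in $|\hat x|$, and that $h_i^{(l)}h_i^{l-1}$ is bounded for $l\le m_1$. Then a $C^m$ local isometric embedding exists in each of the following cases.*

1. *$K>0$ between the curves and $K<0$ outside, with $m_0\ge3N+19$, $m_1\ge2N+6$ and $m\le\min\{m_1-1,\ m_0-N-15\}$.*
2. *The signs are reversed, and $|h_i|\ge c|\hat x|^{1+\bar\alpha}$ with $0<\bar\alpha<1$. With $\alpha=\frac{\bar\alpha}{1+\bar\alpha}$, one has $m_0\ge\frac{1+\alpha}{1-2\alpha}(6N+33)+4N+33$, $m_1\ge\frac{6N+33}{1-2\alpha}$ and $m\le\min\{m_1-1,\ \frac{m_0-(1+\alpha)(5N+34)}{(1+\alpha)^2}\}$.*

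Lin builds separate weighted linear theories for elliptic and hyperbolic cusps and relies on [4] for the complementary regions. He then runs a Nash–Moser iteration in each region and glues the solutions.

### What is new

We prove one statement that covers both sign patterns.

**Theorem 1.** *Let $g\in C^{m_0}$ in coordinates $(y_1,y_2)$, with $K(0)=0$ and $dK(0)=0$. Assume:*

* *(a) The $y_1$-axis is an unparametrized geodesic, $K(y_1,0)$ has a zero of multiplicity $n$ at $0$, and $m_0\ge n+8$.*
* *(b) There are continuous functions $\tau_-\le\tau_+$ with $\tau_\pm(0)=0$ such that $K\ge0$ where $\tau_-(y_2)\le y_1\le\tau_+(y_2)$, and $K\le0$ elsewhere.*
* *(c) Either the $\tau_\pm$ are Lipschitz, or $n\ge3$ and the $\tau_\pm(s)$ are $C^1$ for $s\neq0$, with $|s\tau_\pm'|\le C|\tau_\pm|$ and $\tau_\pm^2\le C|s|$.*

*Then a neighbourhood of $0$ has a $C^{m_0-4}$ isometric embedding in $\mathbb R^3$.*

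**Corollary 2.** *Let $g\in C^{m_0}$, and let the two tangent curves be merely $C^1$. A $C^{m_0-4}$ local isometric embedding exists in each of the following cases.*

1. *$K\ge0$ between the curves, $K\le0$ outside, $K$ vanishes to order $N$, and $m_0\ge N+9$.*
2. *The signs are reversed, $|h_i/\hat x|$ is nondecreasing in $|\hat x|$, and $|h_i|\ge c|\hat x|^{1+\bar\alpha}$ with $\bar\alpha<1$. Along the geodesic tangent to the curves, $K$ has a zero of multiplicity at most $m_0-8$.*

**This contains Theorem A as stated.** Part 1 gives A(1) with fewer hypotheses and more regularity. Case A(2), read literally, is empty: a $C^2$ curve has $h_i=O(\hat x^2)$, which contradicts $\bar\alpha<1$.

Case A(2) acquires content if the curves may be singular at $0$, and part 2 treats that setting. There Lin uses finite-order vanishing in the form
$$|K|\ge c\operatorname{dist}(\cdot,K^{-1}(0))^{N+1}\quad\text{in the cusp}$$
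[6, proof of Theorem 5.4]. This bounds the multiplicity along the tangent geodesic by $(1+\bar\alpha)(N+1)<m_0-8$, so part 2 applies. The displayed bound does not follow from the Taylor condition at $0$ alone. I make no claim for singular curves when the multiplicity along that geodesic exceeds $m_0-8$, a situation in which Lin's bound also fails.

Theorem 1 also covers some smooth hyperbolic cusps, such as $K=y_2^2-y_1^4$ with geodesic $y_1$-axis. These are excluded from Theorem A.

### Method and credit

We replace the Darboux equation by a wave-map equation, a degenerate form of the classical Darboux system in conjugate-isothermal coordinates. Its linearization can be solved without loss of derivatives, so a fixed point theorem suffices.

The choice of the time direction follows [4, 6]. The energy is the classical WKB adiabatic invariant, with a weight of the kind used in subelliptic estimates. Frequency-dependent energies for finitely degenerate hyperbolic equations appear in [7, 8]. Replacing Nash–Moser iteration by a fixed point is in the spirit of [9]. No result of [1]–[9] is used.

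Besides basic analysis, we use two classical theorems.

* **Bonnet.** If $g\in C^{r+1}$ and $II\in C^r$, $r\ge1$, satisfy the Gauss–Codazzi equations, they are locally the fundamental forms of a $C^{r+2}$ embedding.
* **Kakutani–Fan–Glicksberg** [10]. A set-valued self-map of a nonempty compact convex subset of a locally convex space has a fixed point if it has closed graph and nonempty convex values.

## 2. Reductions

We use Glaeser's observation [11]. If $f$ has one sign and $|\nabla^2f|\le C$ on the ball of radius $h$ about $y$, then Taylor's formula gives
$$|\nabla f(y)|\le |f(y)|/h+Ch.\tag{1}$$

**Proof of Corollary 2 from Theorem 1.** In both cases $K(0)=0$ and $K$ has one sign on a double cone, so $dK(0)=0$. A geodesic tangent to the $y_1$-axis is a $C^{m_0+1}$ graph $y_2=h_0(y_1)=O(y_1^2)$. Replacing $y_2$ by $y_2-h_0(y_1)$ straightens it and keeps $g$ in $C^{m_0}$.

In case 1, choose the $y_1$-direction transversal to the curves, so that the leading Taylor term of $K$ is nonzero on it. Straighten the geodesic in this direction. Then $n=N+1$, and the curves are $C^1$ graphs $y_1=\tau_\pm(y_2)$.

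In case 2, straighten the tangent geodesic. Monotonicity gives $\hat xh_i'/h_i\ge1$, and $|h_0|+|\hat xh_0'|=o(|h_i|)$. Hence $\tilde h_i=h_i-h_0$ has the sign of $h_i$, and near $0$ it satisfies $\hat x\tilde h_i'/\tilde h_i\ge\frac12$ and $|\tilde h_i|\ge\hat x^2$. Inverting the two right branches gives $\tau_+$, and inverting the two left branches gives $\tau_-$. They satisfy (b) and the bounds in (c). Finally $n\ge3$, since $dK(0)=0$ and $K$ vanishes on a curve tangent to the axis. ∎

**Lemma 3.** *Let $c_1>0$ and $2\le r\le m_0-1$. Suppose that a $C^r$ local diffeomorphism $X(t,x)$ into the surface satisfies*
$$\nabla_tX_t+\nabla_x\big(c_1K(X)X_x\big)=0.\tag{2}$$
*Then $g$ has a $C^{r+1}$ isometric embedding near each point of the image of $X$.*

*Proof.* Define a symmetric matrix $T\in C^{r-1}$ by
$$T^{ij}\circ X=\frac{X^i_tX^j_t+c_1K\,X^i_xX^j_x}{\sqrt{c_1}\,|\det DX|}.$$
Then $\det T=K$. Multiply (2) by $\varphi\circ X$, where $\varphi$ is a test function. Integrating by parts and changing variables gives
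$$\int(T^{ij}\partial_j\varphi-\Gamma^i_{jl}T^{jl}\varphi)\,dy=0.$$
So the tensor $T/\sqrt{\det g}$ is divergence free. Rotate both its indices by a right angle, which is a parallel operation, and lower them. The result is $II=\sqrt{\det g}\,\operatorname{cof}T$. It satisfies the Codazzi equations, and $\det II=K\det g$. Apply Bonnet's theorem. ∎

### Rescaling

Assume the hypotheses of Theorem 1. By (b), $n$ is even and $K(y_1,0)\sim-c_0y_1^n$ with $c_0>0$. We claim that
$$\partial_2K(y_1,0)=O(|y_1|^{n/2}).$$
For $n=2$ this holds because $dK(0)=0$. For $n\ge4$, note that $K\le0$ on $\{|y_2|\le cy_1^2\}$, and apply (1) in the variable $y_2$ with $h=c|y_1|^{n/2}$.

Put $\sigma=(n+1)/2$. Write the old coordinates as $(\epsilon y_1,\epsilon^\sigma y_2)$, where now $y\in[-3,3]^2$. As $\epsilon\to0$, the following hold in the new coordinates.

**(R1)** *The function $\kappa=K/(c_0\epsilon^n)$ tends to $-y_1^n$ in $C^{m_0-2}$.* By the claim, every other Taylor monomial $y_1^iy_2^j$ of $K$ has $i+\sigma j>n$. Derivatives of $\kappa$ of order above $n$ are $O(\epsilon)$.

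**(R2)** *The Christoffel symbols are $\epsilon\gamma$, with $\gamma$ bounded in $C^{m_0-2}$.* Each symbol other than $\Gamma^2_{11}$ acquires a factor at most $\epsilon$. The symbol $\Gamma^2_{11}$ acquires $\epsilon^{2-\sigma}$, but it vanishes on the geodesic $y_2=0$, which gives a further factor $\epsilon^\sigma$.

**(R3)** *The rescaled $\tau_\pm$ tend to $0$ uniformly, and the functions*
$$\chi_\pm(y)=y_1(|y_1|+|y_2|)-\tau_\pm(y_2)\big(|\tau_\pm(y_2)|+|y_2|\big)$$
*are uniformly Lipschitz.* This is clear in the first alternative of (c). In the second, $\sigma\ge5/2$, and after rescaling $|s\tau_\pm'|\le C|\tau_\pm|$ and $\tau_\pm^2\le C\epsilon^{\sigma-2}|s|$. So $(|\tau_\pm|+|s|)|\tau_\pm'|\le C$.

Note that $\chi_\pm$ has the sign of $y_1-\tau_\pm(y_2)$, and that $\partial_1\chi_\pm\ge|y|$.

Choosing $c_1$ so that $c_1K=\epsilon\kappa$, equation (2) becomes
$$X_{tt}+\epsilon\mathcal N(X)=0,\tag{3}$$
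where
$$\mathcal N(X)=(\kappa(X)X_x)_x+\gamma(X)(X_t,X_t)+\epsilon\kappa(X)\gamma(X)(X_x,X_x).$$
We solve (3) on the cylinder $S=[-1,1]\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, near the map $X_0=(t,\sin x)$. Only near $(0,0)$ does $X$ need to be a diffeomorphism.

## 3. Proof of Theorem 1

The following linear result is proved in Sections 4–6.

**Proposition 4.** *Let $n\geq2$. Let $a$ be a real function and $b,b_0$ be real matrix functions on $S$. Let $\theta_-\le\theta_+$ be continuous maps $\mathbb T\to(-1,1)$. Put*
$$d=\min_\pm|t-\theta_\pm(x)|,\qquad \beta=|a_x|+|b|.$$
*Assume:*

* *(A) $\|a\|_{C^{n+2}}+\|b\|_{C^2}+\|b_0\|_{C^3}\le C_0$ and $|\partial_t^na|\ge1$;*
* *(B) $a\ge0$ where $\theta_-\le t\le\theta_+$, and $a\le0$ elsewhere;*
* *(C) $d\beta^2\le C_0|a|$.*

*Let $L=\partial_t^2+\epsilon(a\partial_x^2+b\partial_x+b_0\partial_t)$, with $0<\epsilon\le\epsilon_0(n,C_0)$. Then for every $f\in L^2(S)$, the equation $LU=f$ has a distributional solution in the interior of $S$ with $\|U\|_{L^2}\le C(n,C_0)\|f\|_{L^2}$.*

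Below, constants are independent of $\epsilon$.

**Step 1: the space.** Let $k=m_0-3\ge n+5$. Let $\mathcal H$ be the Hilbert space of maps $W:S\to\mathbb R^2$ with
$$\partial_t^i\partial_x^jW\in L^2\quad\text{for } i+j\le k,\ i\le k-2.$$
Call a derivative *low* if $i+j\le k-2$ and $i\le k-3$. A function $f$ with $f,f_t,f_x,f_{tx}\in L^2$ is $\frac12$-Hölder. So low derivatives are bounded by $C\|W\|_{\mathcal H}$, and they converge uniformly when $W$ converges weakly. They include all derivatives of order at most $n+2$.

Let $\mathcal K$ be the closed ball in $\mathcal H$ of small radius $\delta$, independent of $\epsilon$. For $W\in\mathcal K$ put $X=X_0+Z$, where
$$Z=W-\sum_{x_0\in\{0,\pi\}}\frac{1+\cos(x-x_0)}2\big(W(0,x_0)+tW_t(0,x_0)\big).$$
Then $X_{tt}=W_{tt}$. Both $Z$ and $Z_t$ vanish at the two zeros of $X_0$, so
$$|Z|+|Z_t|\le C\delta|X_0|.\tag{4}$$

**Step 2: differentiating the equation.** The operator $\Lambda=1+\partial_x$ is an isomorphism $H^{s+1}(\mathbb T)\to H^s(\mathbb T)$. Collecting the derivatives of order above $k$ gives
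$$\Lambda^k\mathcal N(X)=\mathcal B_W\Lambda^kW+R_W,\qquad \mathcal B_W=a\partial_x^2+b\partial_x+b_0\partial_t.\tag{5}$$
Here $a=\kappa(X)$, $b_0V=2\gamma(X_t,V)$, and
$$bV=(k+1)a_xV+(\nabla\kappa(X)\cdot V)X_x+2\epsilon a\,\gamma(X_x,V).$$

Apart from the bounded term $\mathcal B_W\Lambda^k(X-W)$, each term of $R_W$ is a bounded continuous function of $X$ times a product of derivatives of $X$. Each factor has order at most $k$ and at most one $t$-derivative. The total order is at most $k+2$, so at most one factor is not low. Hence $\|R_W\|_{L^2}\le C$, and $W\mapsto R_W$ is weakly continuous on $\mathcal K$.

**Step 3: checking (A)–(C).** For small $\delta$ and $\epsilon$, (A) follows from (R1) and (R2).

By (R3) and (4), $\partial_t[\chi_\pm(X)]\ge\frac12|X_0|$ for almost every $t$, on each line $x=\text{const}$. At $t=\pm1$, both $\chi_+(X)$ and $\chi_-(X)$ have the sign of $t$. So $\chi_\pm(X(\cdot,x))$ has a unique zero $\theta_\pm(x)$, which is continuous in $x$. Now (b) gives (B).

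Integrating from $\theta_\pm$ gives $|\chi_\pm(X)|\ge c|X|d$. Thus, where $d>0$, the function $\kappa$ has one sign on the disc of radius $c'|X|d>0$ about $X$. Optimizing $h$ in (1) gives
$$|\nabla\kappa(X)|\le C\sqrt{|a|}+\frac{C|a|}{|X|d}.$$
Multiply by $|\nabla\kappa(X)|$, and use $|\nabla\kappa(X)|\le C|X|$ in the last term. This yields $d|\nabla\kappa(X)|^2\le C|a|$. Since $\beta\le C(|\nabla\kappa(X)|+|a|)$, (C) follows.

**Step 4: solving in $\mathcal H$.** Proposition 4 gives $U$ with
$$U_{tt}+\epsilon\mathcal B_WU=-\epsilon R_W,\qquad\|U\|_{L^2}\le C\epsilon.\tag{6}$$
We recover its $t$-derivatives from the equation. Put
$$|V|_i=\sum_{j\le i}\|\partial_t^jV\|_{L^2_tH_x^{-j}},$$
so that $\|W\|_{\mathcal H}\asymp|\Lambda^kW|_{k-2}$. For $i\le k-4$ we have
$$\|\partial_t^i(\mathcal B_WV)\|_{L^2H^{-i-2}}\le C|V|_{i+1},\qquad\|\partial_t^iR_W\|_{L^2H^{-i-2}}\le C.\tag{7}$$

The first bound is Leibniz's rule. Indeed, $\partial_t^{i-j}a$ has $j+2$ bounded $x$-derivatives, so it multiplies $H^{-j-2}$ boundedly. Likewise $\partial_t^{i-j}b$ and $\partial_t^{i-j}b_0$ multiply $H^{-j-1}$ boundedly. The second bound follows from the first and (5), because the count in Step 2 also bounds $\partial_t^i\mathcal N(X)$ in $L^2H^{k-i-2}$.

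By (6), $V=U+\epsilon\int_0^tb_0U\,dt'$ satisfies $\|V\|_{L^2}+\|V_{tt}\|_{L^2H^{-2}}\le C\epsilon$. Interpolation on each Fourier mode gives $\|V_t\|_{L^2H^{-1}}\le C\epsilon$, hence $|U|_1\le C\epsilon$. Induction using (6) and (7) gives $|U|_{k-2}\le C\epsilon$. So $\Lambda^{-k}U\in\mathcal K$ for small $\epsilon$.

**Step 5: the fixed point.** Define
$$\Phi(W)=\{Y\in\mathcal K:\ (\partial_t^2+\epsilon\mathcal B_W)\Lambda^kY=-\epsilon R_W\}.$$
This set is convex, and it is nonempty by Step 4. The ball $\mathcal K$ is compact and metrizable in the weak topology. The graph of $\Phi$ is closed, because weak convergence of $W$ gives weak convergence of $R_W$ and $C^2$ convergence of $a,b,b_0$.

Hence some $W$ lies in $\Phi(W)$. By (5), $\Lambda^k(X_{tt}+\epsilon\mathcal N(X))=0$, so $X$ solves (3).

The only derivative of order at most $k-2$ that is not low is $\partial_t^{k-2}X$, and (3) shows that it is continuous too. Thus $X\in C^{k-2}$. Also $X(0,0)=0$, and $DX(0,0)$ is close to the identity. Lemma 3 gives an embedding of class $C^{k-1}=C^{m_0-4}$. ∎

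## 4. The weights

Assume (A)–(C). From now on, constants depend only on $n$ and $C_0$. Write $a_j=\partial_t^ja$, and for $0<r\le1$ put
$$M_r=\sum_{j=0}^nr^j|a_j|\ge r^n.$$
We claim that
$$\beta+\sum_{j=0}^{n+1}r^j|\partial_xa_j|\le C\sqrt{M_r/r}.\tag{8}$$

Fix $(t,x)$. Taylor's formula gives $|a|+r|a_t|\le CM_r(t,x)$ at all $(t',x)\in S$ with $|t'-t|\le2r$. Since $a$ vanishes at $\theta_\pm$, it follows that $|a|/d\le CM_r/r$ for $|t'-t|\le r$; consider $d\ge r$ and $d<r$ separately. By (C), $\beta\le C\sqrt{M_r/r}$ on this interval. The degree $n$ Taylor polynomial of $a_x(\cdot,x)$ obeys the same bound, because $r^{n+1}\le\sqrt{M_r/r}$. This bounds its coefficients, and the term $j=n+1$ is bounded by (A). So (8) holds.

Fix $\mu>0$. Let $\nu=2(n+2)!$, and let $\nu_j=\nu/(j+2)$, which is an even integer for $0\le j\le n$. Define
$$\rho=\Big(1+\sum_{j=0}^n(\mu a_j)^{\nu_j}\Big)^{-1/\nu},\qquad
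\frac1\ell=\max\Big(1,\max_{1\le j\le n}|\mu\rho^2a_j|^{1/j}\Big),\qquad e=\frac1{\sqrt\ell}+\frac\rho{\ell^2}.$$
Informally, $\rho$ is the local wavelength for the equation $u''+\mu au=0$, and $\ell$ is the scale on which $\rho$ varies.

The function $\rho$ is $C^2$, and $e$ is Lipschitz. The definitions give
$$\rho\le\ell\le1,\qquad\mu\rho^2|a|\le1,\qquad\mu\rho^2M_\ell\le n+1.\tag{9}$$
By (A), (8) and (9),
$$|\mu a_j|\le C\rho^{-2}\ell^{-j}\quad(j\le n+2),\qquad \sqrt{|a|}\,|\mu\partial_xa_j|\le C\rho^{-2}\ell^{-j-1/2}\quad(j\le n+1).$$
Differentiating the formula for $\rho$ and using $\rho\le\ell$, we get
$$|\rho_t|\le\frac{C\rho}\ell,\qquad|\rho_{tt}|\le\frac{C\rho}{\ell^2},\qquad\sqrt{|a|}\,\big(|\rho_x|+\ell|\rho_{tx}|\big)\le\frac{C\rho}{\sqrt\ell}.\tag{10}$$

Put $q_j=\mu\rho^{j+2}a_j$. Then $|q_j|\le(\rho/\ell)^j$, with equality for some $j\ge1$ unless $\ell=1$. Also $|\partial_tq_j|\le C(\rho/\ell)^j/\ell$. Set
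$$\zeta=1-q_0^{\nu_0}=\rho^\nu+\sum_{j=1}^nq_j^{\nu_j}.$$
It follows that
$$(\rho/\ell)^\nu\le\zeta\le C(\rho/\ell)^2,\qquad|\zeta_t|+|\partial_tq_0|\le C\rho/\ell^2.\tag{11}$$
For the bound on $\partial_tq_0$, differentiate $q_0^{\nu_0}=1-\zeta$ where $\zeta\le\frac12$. Elsewhere $\rho/\ell\ge c$, and $|\partial_tq_0|\le C/\ell$ suffices.

The function $e$ will bound the growth rate of the energy. The next lemma shows that the total growth is bounded independently of $\mu$.

**Lemma 5.** *If $x(t)$ is Lipschitz on a closed interval $I\subset[-1,1]$ and $|x'|\le\sqrt{|a(t,x(t))|}$, then $\int_Ie(t,x(t))\,dt\le C$.*

*Proof.* By subdividing, assume $|I|\le r_0$, where $r_0$ is a small constant. Evaluate all functions along the curve, and let
$$p_t(z)=\sum_{j=0}^na_j(t)\frac{(z-t)^j}{j!},\qquad z\in\mathbb C.$$
Fix $t_0\in I$ and $0<r\le1$, and put $\|p\|=\max_{|z-t_0|\le r}|p(z)|$. For $|t-t_0|\le r$ we have $\|p_t\|\asymp M_r(t)$. Moreover,
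$$\partial_tp_t=a_{n+1}\frac{(z-t)^n}{n!}+x'\sum_{j=0}^n\partial_xa_j\frac{(z-t)^j}{j!}.$$
So (8) gives $\|\partial_tp_t\|\le Cr^{-1/2}\|p_t\|$. By Gronwall's inequality,
$$\|p_t-p_{t_0}\|\le C\sqrt r\,\|p_{t_0}\|\qquad(|t-t_0|\le r).\tag{12}$$

The polynomials $p_t$ have degree exactly $n$ and depend continuously on one real parameter. Their roots $z_1(t),\dots,z_n(t)$ can therefore be labelled continuously. We claim that, for $t_0,t'\in I$,
$$\max\big(|z_j(t_0)-t_0|,\ |z_j(t')-t'|\big)\ge|t'-t_0|/3.\tag{13}$$
Suppose not, and take $r=|t'-t_0|$. Between $t_0$ and $t'$, the distance $|z_j(t)-t_0|$ takes every value in $[r/3,2r/3]$. By (12), we find $n+1$ points of the disc, at mutual distances at least $r/(3n)$, where $|p_{t_0}|\le C\sqrt r\|p_{t_0}\|$. Lagrange interpolation gives $1\le C\sqrt r$, which is false for small $r_0$.

Let $t_j$ minimize $|z_j(t)-t|$ on $I$. By (13), $|z_j(t)-t|\ge|t-t_j|/3$ on $I$. Given $t$, let $t_*$ be the nearest of $t_1,\dots,t_n$. All roots of $p_t$ lie at distance at least $|t-t_*|/3$ from $t$. Hence $|t-t_*|^i|a_i(t)|\le C|a(t)|$ for $i\le n$, and (9) gives
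$$|t-t_*|\le C\ell(t).$$

Next, $|t'-t|\le C\ell(t)$ implies $\rho(t')\ge c\rho(t)$. Indeed, (12) with $r=\max(\ell(t),|t'-t|)$ gives $\mu M_r(t')\le C\rho(t)^{-2}$. So $\mu|a_j(t')|\le C\rho(t)^{-j-2}$ for all $j\le n$.

Write $\rho_*=\rho(t_*)$. The last observation gives $\rho(t)\le C\rho_*$. With the two points exchanged, it gives $\ell(t)\ge\rho(t)\ge c\rho_*$ when $|t-t_*|\le\rho_*$. Thus $\ell(t)\ge c(\rho_*+|t-t_*|)$ in all cases, and
$$e(t)\le C\sum_{j=1}^n\left(\frac1{\sqrt{|t-t_j|}}+\frac{\rho(t_j)}{(\rho(t_j)+|t-t_j|)^2}\right).$$
The integral of the right side is bounded. ∎

## 5. The estimate at one frequency

For $\lambda\ge1$, put
$$\mu=\epsilon\lambda^2,\qquad w=w_\lambda=1+\sqrt\mu\,\beta,\qquad P_0u=u_{tt}+\epsilon(au_x)_x.$$

**Lemma 6.** *Let $u$ be a smooth function on $S$ with values in a Hilbert space. Suppose that it vanishes near $t=\pm1$ and satisfies, pointwise,*
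$$\tfrac14\lambda|u|\le|u_x|\le4\lambda|u|.\tag{14}$$
*If $\epsilon$ is small, independently of $\lambda$, then*
$$\int_Sw|u|^2\le C\int_Sw^{-1}|P_0u|^2.$$

*Proof.* A dot denotes the real inner product. Write
$$f=P_0u,\qquad J=\int_S|f|^2/w,\qquad E_0=\rho|u_t|^2+\rho^{-1}|u|^2.$$
By (8) with $r=\ell$ and by (9),
$$w\le Ce/\rho.\tag{15}$$

*The hyperbolic part.* Where $a\le0$, define
$$E=\rho\big(|u_t|^2-\epsilon a|u_x|^2\big)-\rho_t\,u\cdot u_t+C_*\zeta\rho^{-1}|u|^2,\qquad F=\epsilon a\,u_x\cdot(2\rho u_t-\rho_tu).$$
By (10), (11) and (14),
$$-\epsilon\rho a|u_x|^2\ge\frac{1-\zeta}{16\rho}|u|^2,\qquad|\rho_t\,u\cdot u_t|\le\frac\rho2|u_t|^2+\frac{C\zeta^{2/\nu}}\rho|u|^2.$$
Hence $E\asymp E_0$ if the constant $C_*$ is large.

Put $v=\sqrt\mu\,\rho|a|$. This function is Lipschitz, and $v\le\sqrt{|a|}$. By (10) and (14), $|F|\le C\sqrt\epsilon\,vE_0\le vE$ for small $\epsilon$.

Direct differentiation gives
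$$\begin{aligned}E_t+F_x={}&f\cdot(2\rho u_t-\rho_tu)-\frac{\partial_tq_0}{\lambda^2\rho}|u_x|^2-\rho_{tt}\,u\cdot u_t\\&+\epsilon a\,u_x\cdot(2\rho_xu_t-\rho_{tx}u)+C_*\big(\zeta\rho^{-1}|u|^2\big)_t.\end{aligned}$$
The first term is bounded by $C|f|\sqrt{\rho E_0}$. Each of the others is bounded by $CeE_0$, by (10), (11), (14) and the inequality $\epsilon|a||u_x|\le4\sqrt{|a|}\,|u|/\rho$. Using (15), we obtain
$$|E_t+F_x|\le C_1\big(eE+|f|^2/w\big).$$

Define
$$\phi(t,x)=\sup_\eta\int_{-1}^te(s,x_\eta(s))\,ds.$$
Here $\eta$ ranges over measurable functions with $|\eta|\le1$, and $x_\eta$ solves $x_\eta'(s)=\eta(s)v(s,x_\eta(s))$ with $x_\eta(t)=x$. Since $e$ and $v$ are Lipschitz, so is $\phi$. Lemma 5 gives $0\le\phi\le C$. Prolonging a curve with $\eta=\pm1$ shows that $\phi_t\pm v\phi_x\ge e$ almost everywhere.

Thus $\phi_tE+\phi_xF\ge eE$. The weight $\omega=\exp(-(C_1+1)\phi)$ satisfies $\omega\asymp1$ and
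$$(\omega E)_t+(\omega F)_x+\omega eE\le C_1|f|^2/w.$$
Integrate over $\{t<\theta_-(x)\}$. The $x$-derivative contributes nothing, because $a$, and hence $F$, vanishes at the boundary points of each slice $t=\text{const}$. Reversing time treats $\{t>\theta_+(x)\}$. With $\Omega=\{\theta_-<t<\theta_+\}$, and using (15), we get
$$\int_{S\setminus\Omega}w|u|^2+\sum_\pm\int_{\mathbb T}E_0(\theta_\pm(x),x)\,dx\le CJ.\tag{16}$$

*The elliptic part.* Integrate $f\cdot u$ over $\Omega$. Again the $x$-flux vanishes. Since $|u\cdot u_t|\le E_0$, (14) and (16) give
$$\int_\Omega\big(|u_t|^2+\mu a|u|^2\big)\le CJ+C\int_\Omega|f||u|.\tag{17}$$
By (C) and the boundedness of $\beta$,
$$w\le C(\mu a+w_*)\ \text{ on }\Omega,\qquad\text{where } w_*=\min(2/d,\,1+\sqrt\mu).$$
On each segment $[\theta_-(x),\theta_+(x)]$, with $\theta$ the endpoint nearer to $t$, we have
$$|u(t)|^2\le2|u(\theta)|^2+2d\int_{\theta_-}^{\theta_+}|u_t|^2.$$
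Now $dw_*\le2$. Also $\int w_*\,dt\le C\log(2+\mu)\le C/\rho(\theta_\pm)$, because $1/\rho\ge\max(1,\mu^{1/(n+2)})$ everywhere. So (16) and (17) give
$$\int_\Omega w|u|^2\le CJ+C\int_\Omega|f||u|.$$
The Cauchy–Schwarz inequality absorbs the last term. ∎

## 6. Proof of Proposition 4

By the Hahn–Banach theorem, it suffices to prove $\|u\|\le C\|L^*u\|$ in $L^2(S)$ for smooth $u$ vanishing near $t=\pm1$.

Let the matrix $Q$ solve $2Q_t=\epsilon b_0^TQ$ with $Q(0,x)=I$. Conjugation by $Q$ removes the $\partial_t$ term of $L^*$:
$$Q^{-1}L^*(Qu)=u_{tt}+\epsilon\big((au)_{xx}+(\tilde bu)_x\big)+O(\epsilon)u,\qquad\tilde b=2aQ^{-1}Q_x-Q^{-1}b^TQ.$$
The matrix $\tilde b$ satisfies the hypotheses on $b$, with a larger constant, so we rename it $b$. The term $O(\epsilon)u$ can be absorbed. By density, it remains to prove
$$\|u\|\le C\|Pu\|,\qquad Pu=u_{tt}+\epsilon\big((au)_{xx}+(bu)_x\big),$$
for smooth $u$ vanishing near $t=\pm1$.

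Let $\lambda$ range over $1,2,4,\dots$, and let $D=-i\partial_x$. Choose a smooth $\psi\geq0$, supported in $\frac12\le|\xi|\le2$, with $\sum_\lambda\psi(\xi/\lambda)=1$ for $|\xi|\ge1$. Define the smooth $\ell^2(\mathbb Z)$-valued symbol
$$\Psi(\xi)=\big(4^{-|j|}\xi^j\psi(\xi)\big)_{j\in\mathbb Z},\qquad\text{and put } u_\lambda=\Psi(D/\lambda)u.$$
Applying $D/\lambda$ shifts the components of $u_\lambda$ and multiplies them by $4^{\pm1}$. So $u_\lambda$ satisfies (14).

The error operator $\mathcal E_\lambda=P_0\Psi(D/\lambda)-\Psi(D/\lambda)P$ contains no $t$-derivatives. Let $G_\lambda(z)=\lambda G(\lambda z)$ be the convolution kernel of $\Psi(D/\lambda)$ on $\mathbb R$; here $G$ is a Schwartz function. For fixed $t$, and with $z=x-x'$, the kernel of $\mathcal E_\lambda$ is
$$\epsilon\big(a(x)-a(x')\big)G_\lambda''(z)+\epsilon\big(a_x(x)-b(x')\big)G_\lambda'(z).$$
By Taylor's formula, its norm is at most $C\sqrt\epsilon\,w_\lambda(x)\,\lambda(1+\lambda|z|)^{-3}$. Since $\beta$ is Lipschitz, $w_\lambda(x)\le Cw_\lambda(x')(1+\lambda|z|)$. The Cauchy–Schwarz inequality therefore gives, for every $V$,
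$$\int w_\lambda^{-1}|\mathcal E_\lambda V|^2\le C\epsilon\int w_\lambda|V|^2.\tag{18}$$

We apply (18) to $V_\lambda=\sum_{\lambda/4\le\lambda'\le4\lambda}\psi(D/\lambda')u$. For these $\lambda'$ we have $w_{\lambda'}\asymp w_\lambda$ and $|\psi(D/\lambda')u|\le|u_{\lambda'}|$.

The frequencies of $u-V_\lambda$ lie at distance at least $\lambda/4$ from the support of $\Psi(\cdot/\lambda)$. So $\mathcal E_\lambda(u-V_\lambda)$ is unchanged if we subtract from $a$ and $b$ trigonometric polynomials in $x$ of degree less than $\lambda/4$. Since $a\in C^3$ and $b\in C^2$, the remainders can be made uniformly $O(\lambda^{-3})$ and $O(\lambda^{-2})$. Hence
$$\|\mathcal E_\lambda(u-V_\lambda)\|\le C\epsilon\lambda^{-1}\|u\|.\tag{19}$$

Let $\Sigma=\sum_\lambda\int w_\lambda|u_\lambda|^2$, which is finite because $u$ is smooth. Apply Lemma 6 to each $u_\lambda$, using $P_0u_\lambda=\Psi(D/\lambda)Pu+\mathcal E_\lambda u$. Summing with (18) and (19) gives
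$$\Sigma\le C\|Pu\|^2+C\epsilon\Sigma+C\epsilon^2\|u\|^2.$$
The $x$-mean $\bar u$ of $u$ satisfies $\bar u''=\overline{Pu}$ and vanishes near $t=-1$. Therefore
$$\|u\|^2\le C\big(\|\bar u\|^2+\Sigma\big)\le C\big(\|Pu\|^2+\Sigma\big).$$
For small $\epsilon$, the last two inequalities give $\|u\|\le C\|Pu\|$. This proves Proposition 4 and completes the proof of Theorem 1. ∎
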